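\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\rkp}{\mathsf{rk}_p}
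\newcommand{\tp}{\mathsf{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\nz}{\smallsetminus\{0\}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Lem}{Lemma}[subsection]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Examples}{Examples}

\begin{document}

\title{Finite group schemes of $p$-rank one in arbitrary characteristic}
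\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $k$ be an algebraically closed field of characteristic $p>0$. We determine the restricted Lie algebras and the finite group schemes of $p$-rank $1$ over $k$, without conditions on the prime $p$, on the maximal tori, or on the linearly reductive radical. The list contains a centerless Lie algebra of dimension $5$ for $p=2$, and perfect Lie algebras of dimensions $8$, $13$ and $14$ for $p=3$. A group scheme whose Lie algebra has a nullcone of dimension $\ge 2$ is shown to have $p$-rank $1$ if and only if its Lie algebra has $p$-rank $1$ and its quotient by the first Frobenius kernel is linearly reductive. \end{abstract}

\maketitle

\section*{Introduction}
Let $(\fg,[p])$ be a restricted Lie algebra over an algebraically closed field $k$ of characteristic $p>0$, with nullcone
\[ V(\fg):=\{x\in\fg \ ; \ x^{[p]}=0\}.\]
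An abelian subalgebra contained in $V(\fg)$ is called \textit{elementary abelian}. Those of dimension $r$ form the variety $\EE(r,\fg)$ of Carlson, Friedlander and Pevtsova \cite{CFP}, and the largest $r$ with $\EE(r,\fg)\ne\emptyset$ is the \textit{$p$-rank} $\rkp(\fg)$. By Chwe's theorem \cite{Ch}, the algebras of $p$-rank $0$ are the tori.

The next case was taken up by Chang and Farnsteiner \cite{CF}. They proved that an algebra of $p$-rank $1$ with a self-centralizing torus has one of three central quotients, provided $p\ge 5$. For $p=3$ they obtained partial results, including the classification of the centerless algebras, and they excluded $p=2$. Their later paper \cite{CF2} concerns the connectedness of $\EE(2,\fg)$. Our first theorem settles the problem in general.

We write $T=T(\fg)$ for the largest toral ideal of $\fg$ and put $\bg:=\fg/T$. Since $T$ is central, any $x,y\in\bg$ determine an element $\{x,y\}\in\fg$, the bracket of arbitrary preimages. The $p$-subalgebra generated by an element $y$ is denoted $(ky)_p$, and $d$ always stands for a toral element.

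\begin{thmA} A restricted Lie algebra $\fg$ has $p$-rank $1$ if and only if it is of one of the following types:
\begin{enumerate}
\item[(I)] $\bg=(ky)_p$, or $\bg=kd\ltimes(ky)_p$ with $[d,y]=y$, where $y\ne0$ is $p$-nilpotent.
\item[(II)] $\bg=W$ is elementary abelian of dimension $\ge2$, and $\{x,y\}\ne0$ for all linearly independent $x,y\in W$.
\item[(III)] $\bg=kd\ltimes W$, with $W$ as in {\rm(II)}. If $p=2$, then $d$ acts on $W$ as the identity. If $p\ge3$, then $\dim_kW=2$ and $d$ has the eigenvalues $1,-1$ on $W$.
\item[(IV)] $p\ge3$, $\bg$ is the Heisenberg algebra with basis $x,y,z=[x,y]$ and trivial $p$-map, and $\{x,z\},\{y,z\}$ are linearly independent.
\item[(V)] $p\ge3$ and $\bg\cong\fsl(2)$, or $p=2$ and $\bg\cong\fs$.
\item[(VI)] $p=3$, $\bg$ is one of the algebras $\fl_4\subseteq\fl_5\subseteq\fl_7\cong\fpsl(3)$, and the linear map $\psi:A\otimes_kB\lra\fg$, $a\otimes b\mapsto\{a,b\}$, annihilates no non-zero nilpotent matrix.
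\end{enumerate}\end{thmA}

\noindent
Here $\fs$ is the five-dimensional $2$-envelope of the three-dimensional simple Lie algebra. The algebra $\fl_n=kd\oplus A\oplus B$ has dimension $n$, and $A\otimes_kB$ is a space of $(3\times3)$-matrices. Both are described in Section \ref{S:Ex}. All six types occur. Type (II) involves alternating maps on spaces of any dimension, and we make no attempt to list isomorphism classes within a type.

\begin{cor*} Suppose that $\rkp(\fg)=1$.
\begin{enumerate}
\item A torus of $\fg$ has at most two non-zero weights on $\fg$ if $p\ge3$, and at most three if $p=2$.
\item If $\fg$ is perfect, then $p\ge3$ and $\fg\cong\fsl(2)$, or $p=3$ and $\dim_k\fg\in\{8,13,14\}$. Each of these dimensions occurs.
\end{enumerate}\end{cor*}

\noindent
Part (2) corrects \cite[(4.4.1)(2)]{CF}, where $\fsl(2)$ is asserted to be the only perfect algebra of $p$-rank $1$ for all $p\ge3$. (We refer throughout to the arXiv version of that paper.)

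The $p$-rank of a finite group scheme $\cG$ was also introduced in \cite{CF}. Theorem B of that article describes the groups of $p$-rank $1$ when $p\ge3$ and the largest linearly reductive normal subgroup $\cG_{\rm lr}$ is trivial. The general case does not reduce to this one, because $\cG/\cG_{\rm lr}$ can have arbitrarily large $p$-rank while $\rkp(\cG)=1$, as type (II) shows. Our second theorem removes both hypotheses. We denote by $\cG^0$ the identity component of $\cG$, by $\cG_1$ its first Frobenius kernel, and by $\cM(\cG^0)$ the largest diagonalizable normal subgroup of $\cG^0$.

\begin{thmB} A finite group scheme $\cG$ has $p$-rank $1$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\cG^0$ is diagonalizable, and the Sylow $p$-subgroups of $\cG(k)$ are non-trivial and cyclic or, for $p=2$, generalized quaternion.
\item[(b)] The order of $\cG(k)$ is prime to $p$, and $\cG^0/\cM(\cG^0)\cong\cU\rtimes\GG_{m(r)}$ for some $r\ge0$ and some V-uniserial group $\cU\ne e_k$.
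\item[(c)] $\cG/\cG_1$ is linearly reductive, and $\Lie(\cG)$ is of one of the types {\rm(II)--(VI)}.
\end{enumerate}\end{thmB}

\noindent
The structure in (b) comes from the work of Farnsteiner and Voigt \cite{FV} on finite representation type. The new part is (c). For $p=2$ it contains an infinite series of groups with $\cG_{\rm lr}=e_k$, see Corollary \ref{G6}.

Three ideas are taken from \cite{CF}: the study of centralizers of elements of $V(\fg)$, the use of the dimension theorem to bound root spaces, and an argument with the Steinberg module for $p\ge5$. The proofs do not depend on the results of that paper, nor on the classification of simple Lie algebras.

\emph{All Lie algebras and modules are finite-dimensional over $k$, and the prime $p$ is arbitrary unless specified.} Our general references are \cite{SF} for restricted Lie algebras and \cite{DG,Wa} for group schemes.

\section{Preliminaries}
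\subsection{The toral radical}
We use the following facts without comment, cf.\ \cite[Chap.~II]{SF}. An extension of a torus by a torus is a torus, so that $T(\bg)=(0)$. The centralizer of a maximal torus is nilpotent. The semisimple elements of a nilpotent restricted Lie algebra are central. A centerless Lie algebra has at most one $p$-map. We write $\bar x$ for the image of $x\in\fg$ in $\bg$.

\begin{Lem}\label{P1} \begin{enumerate}
\item The projection induces a bijection $V(\fg)\lra V(\bg)$.
\item We have $\rkp(\fg)\le1$ if and only if $\{x,y\}\ne0$ whenever $kx+ky\in\EE(2,\bg)$.
\end{enumerate}\end{Lem}

\begin{proof} If $\bar x\in V(\bg)$, there is exactly one $t\in T$ with $t^{[p]}=x^{[p]}$. As $T$ is central, $x-t$ is the unique preimage of $\bar x$ in $V(\fg)$. This proves (1). A plane $kx+ky\in\EE(2,\bg)$ thus lifts to an element of $\EE(2,\fg)$ exactly when $\{x,y\}=0$. Conversely, every $\fe\in\EE(2,\fg)$ meets $T$ trivially and so projects onto an element of $\EE(2,\bg)$. \end{proof}

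\subsection{Cones of small dimension}
The following result is known in every positive characteristic, see \cite{FS} and \cite[(3.2),(4.3)]{Fa}.

\begin{Prop}\label{P2} If $\dim V(\fg)=1$, then $\fg=kt\ltimes(T\oplus(ky)_p)$, where $y\ne0$ is $p$-nilpotent and $t$ is toral or zero. \hfill$\square$\end{Prop}

\noindent
In this situation $T\oplus(ky)_p$ is an abelian ideal, so $(\ad y)^2=0$ and $y^{[p]}$ is central. Hence
\begin{equation}\label{E:der} \dim V(\fg)=1\ \Longrightarrow\ \dim_k[\fg,\fg]\le1.\end{equation}
Moreover, $\fg$ is of type (I): if $t$ is not central, replace $\bar y$ by an eigenvector of $t$ with non-zero eigenvalue and rescale $t$. Thus, $\fg$ is of type (I) if and only if $V(\fg)$ is a line.

If $\rkp(\fg)=1$ and $x\in V(\fg)\nz$, then
\begin{equation}\label{E:cen} V(C_\fg(x))=kx.\end{equation}
In particular, the center of $\fg$ equals $T$ unless $\fg$ is of type (I).

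By the projective dimension theorem, a linear map that annihilates no non-zero point of a closed cone of dimension $n$ has rank $\ge n$. We apply this to the cones of decomposable elements of $U\otimes_kU'$ and of $\bigwedge^2U$. Their dimensions are $\dim_kU+\dim_kU'-1$ and, for $\dim_kU\ge2$, $2\dim_kU-3$.

\section{Exceptional algebras}\label{S:Ex}
\subsection{The case $p=2$}
Let $\langle\,,\rangle$ be the determinant form on $k^2$, and let $I\in\fsl(2)$ be the identity matrix. We extend the restricted structure of $\fsl(2)$ to
\[ \fs:=\fsl(2)\oplus k^2\]
by setting
\[ [X,v]:=Xv,\qquad [v,w]:=\langle v,w\rangle I,\qquad v^{[2]}:=\langle v,-\rangle v\in\fsl(2)\]
for $X\in\fsl(2)$ and $v,w\in k^2$. The axioms follow from the identities $\langle Xv,w\rangle=\langle v,Xw\rangle$ and $\langle u,v\rangle w+\langle v,w\rangle u+\langle w,u\rangle v=0$. The group $\SL(2)$ acts on $\fs$ by automorphisms. The derived algebra $\fs'=kI\oplus k^2$ is simple. It has a basis $v,w,I$ with $[v,w]=I$, $[I,v]=v$ and $[I,w]=w$.

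\begin{Lem}\label{X1} \begin{enumerate}
\item $V(\fs)=V(\fsl(2))$ and $\EE(2,\fs)=\emptyset$.
\item The map $\ad:\fs\lra\Der(\fs')$ is bijective. The algebra $\fs$ is centerless, and all its derivations are inner.
\end{enumerate}\end{Lem}

\begin{proof} (1) The $\fsl(2)$-component of $(X+v)^{[2]}$ is $\det(X)I+\langle v,-\rangle v$. It vanishes only if $v=0$ and $\det(X)=0$. Commuting nilpotent $(2\times2)$-matrices are linearly dependent.

(2) Injectivity is clear. Let $\partial\in\Der(\fs')$. After subtracting an element of $\ad k^2$, we have $\partial(I)=cI$ with $c\in k$. For $v\in k^2$ we get $\partial(v)=cv+[I,\partial(v)]$, whence $c=0$ and $\partial(v)\in k^2$. Applying $\partial$ to $[v,w]=I$ shows that $\partial|_{k^2}$ has trace $0$. This proves surjectivity.

Any derivation of $\fs$ therefore differs by an inner one from a derivation $\partial$ with $\partial(\fs')=(0)$. Then $[\partial(\fs),\fs']=(0)$, so that $\partial=0$. \end{proof}

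\subsection{The case $p=3$}
Let $A_0,B_0$ be two copies of the column space $k^3$, with standard basis $e_1,e_2,e_3$, dot product $a\cdot b$ and cross product $a\times b$. We define an alternating product on
\[ \hat\fl:=(\Mat_3(k)/kI)\oplus A_0\oplus B_0\]
by
\begin{gather*} [X,X']=0,\qquad [X,a]=\tr(X)a,\qquad [X,b]=-\tr(X)b,\\
[a,b]=ab^\tp,\qquad [a,a']=a\times a'\in B_0,\qquad [b,b']=b\times b'\in A_0,\end{gather*}
for matrices $X,X'$ and $a,a'\in A_0$, $b,b'\in B_0$. The map $(X,a,b)\mapsto(-X^\tp,b,a)$ preserves this product, so the roles of $A_0$ and $B_0$ are symmetric.

The three summands define a $\ZZ/(3)$-grading, and $\ad X$ is a multiple of the degree derivation. The remaining instances of the Jacobi identity amount to
\begin{gather*} (a\times a')\times b=(a\cdot b)a'-(a'\cdot b)a,\\
a(a'\times a'')^\tp+a'(a''\times a)^\tp+a''(a\times a')^\tp=\det(a,a',a'')I.\end{gather*}
Hence $\hat\fl$ is a Lie algebra. We have $(\ad a)^3=0=(\ad b)^3$, and $(\ad X)^3=\ad X$ if $\tr(X)\in\FF_3$. Choose a basis of $\Mat_3(k)/kI$ consisting of $E_{22}$ and traceless matrices. By Jacobson's theorem \cite[(II.2.3)]{SF}, there is a $p$-map on $\hat\fl$ for which these elements are toral and $e_i^{[3]}=0$ in both copies of $k^3$.

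Factoring out the traceless matrices, we obtain a restricted Lie algebra
\[ \fl_7=kd\oplus A_0\oplus B_0,\qquad [d,a]=a,\quad [d,b]=-b,\quad [a,b]=(a\cdot b)d.\]
An isomorphism with $\fpsl(3)$ sends $d$ to $E_{22}-E_{11}$, $e_i\in A_0$ to $-E_{i,i+1}$, and $e_i\in B_0$ to $E_{i+1,i}$, with indices read modulo $3$. The exceptional central extensions of $\fsl(3)$ in characteristic $3$ are known from van der Kallen's work \cite{vdK}. What is new here is their $p$-rank.

The algebras of type (VI) are the centerless subalgebras $\fl=kd\oplus A\oplus B$ given by
\[\begin{array}{lll}
\fl_4: & A=ke_1+ke_2, & B=ke_3,\\
\fl_5: & A=ke_1+ke_2, & B=ke_2+ke_3,\\
\fl_7: & A=A_0, & B=B_0.\end{array}\]
Via $a\otimes b\mapsto ab^\tp$ we identify $A\otimes_kB$ with the space of matrices $X$ such that $\im X\subseteq A$ and $\im X^\tp\subseteq B$. In all three cases the following holds:
\begin{equation}\label{E:orth}\begin{gathered}\text{Any two vectors of $A$ are orthogonal to a common non-zero vector of $B$,}\\ \text{and vice versa.}\end{gathered}\end{equation}
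We write $(s,a,b)$ for $sd+a+b$ and put $Q(s,a,b):=s^2-a\cdot b$.

\begin{Lem}\label{X2} Let $\fl\in\{\fl_4,\fl_5,\fl_7\}$ and $x\in\fl$.
\begin{enumerate}
\item $x^{[3]}=Q(x)x$. In particular, $\fl$ is a $p$-subalgebra of $\fl_7$.
\item If $x\in V(\fl)$, there is $h\in\fl$ with $[h,x]=x$.
\end{enumerate}\end{Lem}

\begin{proof} (1) For $x=(s,a,b)$ one computes
\begin{equation}\label{E:xxd} [x,[x,d]]=-sx+Q(x)d.\end{equation}
Thus $x^{[3]}-Q(x)x$ commutes with $d$ and with $x$, and so vanishes if $x\notin kd$. For $x\in kd$ the formula is obvious.

(2) If $s\ne0$, take $h=s^{-1}[x,d]$ and use \eqref{E:xxd}. If $s=0$ and one of $a,b$ is zero, take $h=\pm d$. Otherwise $x=a+b$ with $a,b\ne0$ and $a\cdot b=0$. In each of the three algebras, one of the spaces $A\cap b^\perp$ and $B\cap a^\perp$ then has dimension $2$. By symmetry we may assume it is the former. It contains $a$, and hence a vector $a'$ with $a'\times a=2b$. Now $h=d+a'$ works. \end{proof}

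\begin{Prop}\label{X3} Suppose that $\bg=\fl\in\{\fl_4,\fl_5,\fl_7\}$. Then $\rkp(\fg)=1$ if and only if $\psi(X)\ne0$ for every nilpotent $X\in(A\otimes_kB)\nz$. \end{Prop}

\begin{proof} Lift $d$ to a toral element of $\fg$, and identify its eigenspaces for $1$ and $-1$ with $A$ and $B$. Every plane in $\fl$ has a basis $x=(s,a,b)$, $y=(0,a',b')$. Setting $X:=ab'^\tp-a'b^\tp$, we have
\[ \{x,y\}=\psi(X)+(sa'+b\times b')+(a\times a'-sb'),\]
where the last two terms lie in $A$ and $B$. The image of $\psi(X)$ in $\bg$ is $\tr(X)d$. By Lemma \ref{P1}, it suffices to show that the matrices $X$ arising from planes in $\EE(2,\fl)$ are exactly the non-zero nilpotent elements of $A\otimes_kB$.

Let $kx+ky\in\EE(2,\fl)$. The form $Q$ vanishes on this plane, so $a\cdot b=s^2$, $a'\cdot b'=0$ and $a\cdot b'+a'\cdot b=0$. Together with $\tr(X)=0$, this gives $a\cdot b'=0=a'\cdot b$. Consequently,
\[ Xa=-s^2a',\qquad Xa'=0,\qquad X^\tp b=s^2b'.\]
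Since $\im X\subseteq ka+ka'$, the matrix $X$ is nilpotent. If $s\ne0$, then $X=0$ would force $y=0$. If $s=0$, then $a\times a'=0=b\times b'$. The plane is then of the form $ka_0\oplus kb_0$ with $a_0\in A$ and $b_0\in B$, and $X$ is a non-zero multiple of $a_0b_0^\tp$. In either case $X\ne0$.

Conversely, let $X\in A\otimes_kB$ be non-zero and nilpotent. If $X=ab^\tp$ has rank $1$, then $a\cdot b=0$, and $X$ arises from $ka\oplus kb\in\EE(2,\fl)$. Suppose that $X$ has rank $2$. The elements $x=(1,e_1,e_1)$ and $y=(0,e_2,e_3)$ span a plane in $\EE(2,\fl_7)$, with matrix $X_0=E_{13}-E_{21}$ of rank $2$. This plane lies in $kd\oplus\im X_0\oplus\im X_0^\tp$. The group $\SL(3)(k)$ acts on $\fl_7$ by the automorphisms $(s,a,b)\mapsto(s,ga,(g^\tp)^{-1}b)$, and the associated matrices transform by conjugation. Since $X$ is conjugate to $X_0$, it arises from an elementary abelian plane in $kd\oplus\im X\oplus\im X^\tp\subseteq\fl$. \end{proof}

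\begin{Examples} (1) The map $\psi$ of $\hat\fl$ has kernel $kI$. Hence $\hat\fl$ is a perfect algebra of $p$-rank $1$ and dimension $14$.

(2) Let the chosen toral basis contain $H:=E_{11}-E_{22}$. As $kI+kH$ consists of diagonal matrices, $\hat\fl/kH$ is perfect of $p$-rank $1$ and dimension $13$.

(3) Let the toral basis contain $E_{12},E_{13},E_{23}$, and let $A,B$ belong to $\fl_5$. Then $(A\otimes_kB)\oplus A\oplus B$ is a perfect $p$-subalgebra of $\hat\fl$ of $p$-rank $1$ and dimension $8$. \end{Examples}

\begin{Remark} These algebras are also counterexamples to \cite[(4.3.1)(2), (4.3.2)]{CF}. The proof of the former passes from a surjection $\fh'\otimes_k(\fh'\oplus W')\lra\fg'$ to a surjection defined on $\fh'\otimes_kW'$, which omits the summand $\fh'\otimes_k\fh'$. The classification of centerless algebras in \cite{CF}, on which their Theorem B rests, agrees with Theorem A. \end{Remark}

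\section{Centralizers of tori}
Throughout this section, $\fg$ has $p$-rank $1$ and is not of type (I).

\begin{Proposition}\label{C1} Suppose that $\ft\subseteq\fg$ is a non-central torus whose centralizer is not a torus. Then $p=2$ and $\bg\cong\fs$. \end{Proposition}

\begin{proof} Let $\fg=\bigoplus_\lambda\fg_\lambda$ be the weight space decomposition relative to $\ft$. Let $x\in V(\fg_0)\nz$ and $\fc:=C_\fg(x)$. As $x$ acts nilpotently, $\fc$ meets every weight space non-trivially. Since $\ft\subseteq\fc$, we have $\fc\cap\fg_\lambda\subseteq[\fc,\fc]$ for $\lambda\ne0$. By \eqref{E:der} and \eqref{E:cen}, there is exactly one non-zero weight $\lambda$, and $\fc\cap\fg_\lambda=ky$ is a line.

We have $y^{[p]}\in\fg_0$, so $(ky)_p=ky\oplus(ky^{[p]})_p$ is not a torus. Being contained in $\fc$, it contains $x$, whence
\begin{equation}\label{E:xy} x\in(ky^{[p]})_p.\end{equation}
If $\fg_\lambda=ky$, then $ky$ is an ideal. Every element of $V(\fg)$ then commutes with $y$ and hence with $x$, so that $V(\fg)=kx$, a contradiction. Therefore $x$ acts non-trivially on $\fg_\lambda$, and by \eqref{E:xy} so does $y$. It follows that $2\lambda$ is a weight, which forces $p=2$. Since $(\ad x)^2=0$ and $\ad x$ has a one-dimensional kernel on $\fg_\lambda$, we get $\dim_k\fg_\lambda=2$.

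The argument applies to every $x\in V(\fg_0)\nz$. Hence the annihilator of $\fg_\lambda$ in $\fg_0$ is a $p$-ideal of $\fg$ with trivial nullcone, and so equals $T$. Thus $\bg_0$ acts faithfully on $\fg_\lambda$.

The element $y^{[2]}$ annihilates $y$. By \eqref{E:xy} it is not diagonalizable on $\fg_\lambda$, so there is a basis $y,y'$ with $[y^{[2]},y']=y$. Put $u:=[y,y']$. Then $[u,y]=y$ and $[y^{[2]},u]=0$, so that
\[ [u,y']=y'+c^2y\]
for some $c\in k$. The elements $v:=y$, $w:=y'+cu$ and $u':=u+cy$ satisfy
\[ [v,w]=u',\qquad [u',v]=v,\qquad [u',w]=w.\]
Consequently, the ideal $\fn:=\bg_\lambda\oplus[\bg_\lambda,\bg_\lambda]$ of $\bg$ is isomorphic to $\fs'$.

The centralizer of $\fn$ in $\bg$ is the sum of its weight spaces. Both vanish, because $\bg_0$ acts faithfully on $\bg_\lambda$ and $\fn$ is centerless. Lemma \ref{X1} now provides an embedding $\bg\hookrightarrow\fs$. Some element of $\ft$ acts on $\fg_\lambda$ as the identity, $y^{[2]}$ acts by a non-zero nilpotent map preserving $ky$, and $[y'^{[2]},y]=y'+c^2y\notin ky$. Hence $\dim_k\bg_0\ge3$, and the embedding is onto. \end{proof}

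\begin{Corollary}\label{C2} Suppose in addition that $\fg$ is not nilpotent, and that $\bg\not\cong\fs$ if $p=2$. Let $\ft$ be any maximal torus.
\begin{enumerate}
\item $\ft=kd\oplus T$ for a toral element $d$. The eigenspace decomposition $\fg=\bigoplus_{i\in\FF_p}\fg_i$ of $\ad d$ has $\fg_0=\ft$.
\item If $i\ne0$ and $y\in\fg_i\nz$, then $y^{[p]}\in T$ and $C_\fg(y)=ky\oplus T$.
\end{enumerate}\end{Corollary}

\begin{proof} As $\fg$ is not nilpotent, $\ft$ is not central. By Proposition \ref{C1} it is self-centralizing. Let $y$ be a root vector for a root $\alpha$. Then $y^{[p]}\in\ft$, and $[y^{[p]},y]=0$ gives $y^{[p]}\in\ker\alpha$. The element $y$ is not semisimple and centralizes the torus $\ker\alpha$. By Proposition \ref{C1} this torus is central, so $\ker\alpha=T$. This proves (1) and the first claim of (2).

By Lemma \ref{P1}, there is $x\in V(\fg)\cap(y+T)$. The algebra $\fc:=C_\fg(y)=C_\fg(x)$ is normalized by $\ft$. It is thus a $p$-ideal of $\fb:=\ft+\fc$ with toral quotient, whence $V(\fb)=V(\fc)=kx$. For $j\ne0$ we have $\fc\cap\fg_j\subseteq[\fb,\fb]$, and \eqref{E:der} gives $[\fb,\fb]=ky$. Finally, $\fc\cap\ft=T$. \end{proof}

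\section{Lie algebras of $p$-rank one}
In the first three subsections, $\fg$ continues to have $p$-rank $1$ and not to be of type (I).

\subsection{Nilpotent algebras}
The following argument is in the spirit of P.~Hall's analysis of $p$-groups whose characteristic abelian subgroups are cyclic.

\begin{Prop}\label{L1} If $\fg$ is nilpotent, then it is of type {\rm(II)} or {\rm(IV)}. \end{Prop}

\begin{proof} Every element of $\bg$ is $p$-nilpotent. Let $\Phi\subseteq\bg$ be the $p$-ideal spanned by all brackets and all $p$-th powers. If $\Phi=(0)$, then $\fg$ is of type (II) by Lemma \ref{P1}.

Otherwise $\Phi$ meets the center of $\bg$ non-trivially, so there is $z\in V(\fg)\nz$ with $\bar z\in\Phi$ and $[z,\fg]\subseteq T$. The centralizer $\fc:=C_\fg(z)$ contains all brackets and all $p$-th powers of $\fg$. By Proposition \ref{P2}, $\fc=T\oplus(ky)_p$ is an abelian ideal, with $y$ $p$-nilpotent. Hence $y^{[p]}$ is central in $\fg$. As the center of $\fg$ is $T$, we obtain $y^{[p]}=0$. Thus,
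\[ \fc=T\oplus kz\qquad\text{and}\qquad\Phi=k\bar z.\]
We may therefore write $[a,b]\equiv\beta(a,b)z$ and $a^{[p]}\equiv q(a)z$ modulo $T$. From $q(a)[z,a]=[a^{[p]},a]=0$ we get $q(a)=0$ for $a\notin\fc$, and the same clearly holds for $a\in\fc$. Hence $\bg$ has trivial $p$-map, and $\beta\ne0$ because $\Phi\ne(0)$. This excludes $p=2$, where a trivial $p$-map forces a trivial bracket.

Choose $a,b$ with $\beta(a,b)=1$. By the Jacobi identity,
\[ c+\beta(b,c)a+\beta(c,a)b\in C_\fg(z)=T\oplus kz\]
for every $c\in\fg$. So $\bg$ is the Heisenberg algebra with basis $\bar a,\bar b,\bar z$. Since $C_\fg(z)=T\oplus kz$, the elements $[a,z]$ and $[b,z]$ are linearly independent. \end{proof}

\subsection{The case $p\ge5$}
We use the notation of Corollary \ref{C2} and put $m(i):=\dim_k\fg_i$. The last step of the next proof follows \cite[(4.2.2)]{CF}.

\begin{Prop}\label{L2} If $p\ge5$ and $\fg$ is not nilpotent, then it is of type {\rm(III)} or {\rm(V)}. \end{Prop}

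\begin{proof} Let $R:=\{i\in\FF_p^\times\ ;\ \fg_i\ne(0)\}$. Suppose first that $R\subseteq\{i,-i\}$ for some $i$. After rescaling $d$ we have $i=1$. Since $\fg_{\pm2}=(0)$, the spaces $\fg_{\pm1}$ are abelian, and Corollary \ref{C2}(2) gives $m(\pm1)\le1$. Type (I) being excluded, $m(1)=m(-1)=1$. If $[\bg_1,\bg_{-1}]\ne(0)$, then $\bg\cong\fsl(2)$. Otherwise $\fg$ is of type (III).

We show that no other case occurs. Assume that $R\not\subseteq\{i,-i\}$ for every $i$. For $i\in R$ and $y\in\fg_i\nz$, the map $\ad y:\fg_j\lra\fg_{i+j}$ is injective unless $j\in\{0,i\}$. Hence
\[ m(2i)\le m(3i)\le\cdots\le m(-2i)\le m(-i).\]
By assumption, $ri\in R$ for some $r\in\{2,\ldots,p-2\}$, so $-2i,-i\in R$. This holds for all $i\in R$. It follows that $2i\in R$, and then $R=\FF_p^\times$.

The inequalities for $i$ and $-i$ together give $m(2i)=m(3i)$. The bracket $\fg_i\otimes_k\fg_{2i}\lra\fg_{3i}$ annihilates no non-zero decomposable tensor, so $m(i)+m(2i)-1\le m(3i)$. Thus $m(i)=1$ for all $i\ne 0$, and $\dim_k\bg=p$.

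Let $y\in\fg_i$ and $y'\in\fg_{-i}$ be non-zero. The map $\ad y'\circ\ad y$ vanishes on $\fg_{-2i}$, while $\ad y\circ\ad y'$ is injective there, since $-3i\notin\{0,i\}$. Hence $[y,y']\notin T$. Together with Corollary \ref{C2}(2), this shows that
\[ C_{\bg}(\bar y)=k\bar y\]
and that $\fh:=\bg_{-1}\oplus\bg_0\oplus\bg_1$ is a $p$-subalgebra isomorphic to $\fsl(2)$.

As $\dim_k\bg=p>3$, the same conclusions hold for every maximal torus. Each $x\in V(\fh)\nz$ is a root vector for a torus of $\fh$, and hence for a maximal torus of $\bg$. So $\ad x$ has a single Jordan block on $\bg$, of size $p$. A restricted $\fh$-module that is free over $U_0(kx)$ for all $x\in V(\fh)\nz$ is projective \cite{FP86,FP87}. The only projective $U_0(\fsl(2))$-module of dimension $p$ is the simple Steinberg module. However, $\fh$ is a proper non-zero submodule of $\bg$, a contradiction. \end{proof}

\subsection{The case $p=3$}
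\begin{Prop}\label{L3} Suppose that $p=3$ and that $\fg$ is not nilpotent. Then $\fg$ is of type {\rm(III)}, {\rm(V)} or {\rm(VI)}. In the last case, the isomorphism $\bg\cong\fl_n$ can be chosen to carry any given maximal torus of $\bg$ to $kd$. \end{Prop}

\begin{proof} Apply Corollary \ref{C2} to the preimage of the given torus, and write $\bg=kd\oplus A\oplus B$ with $A:=\bg_1$ and $B:=\bg_{-1}$. Changing the sign of $d$ if necessary, we have $m:=\dim_kA\ge n:=\dim_kB$. If $m=1$, then $n=1$, and $\fg$ is of type (III) or (V) as before. So let $m\ge2$.

By Corollary \ref{C2}(2), the brackets $\bigwedge^2A\lra B$ and $\bigwedge^2B\lra A$ annihilate no non-zero decomposable element. Hence $2m-3\le n\le m$, which leaves
\[ (m,n)\in\{(2,1),(2,2),(3,3)\}.\]
Write $[a,b]=\varphi(a,b)d$ for $a\in A$ and $b\in B$. The Jacobi identity reads
\begin{equation}\label{E:J} [[a,a'],b]=\varphi(a,b)a'-\varphi(a',b)a.\end{equation}
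Taking $b=[a,a']$, we find
\begin{equation}\label{E:J2} \varphi(a,[a,a'])=0\qquad(a,a'\in A).\end{equation}

If $(m,n)=(2,1)$, then $B=[A,A]$, and $\varphi=0$ by \eqref{E:J2}. Thus $\bg\cong\fl_4$.

If $(m,n)=(2,2)$, pick $b_2\in B\smallsetminus[A,A]$. Since $[[A,A],b_2]\ne(0)$, identity \eqref{E:J} shows that $\varphi(-,b_2)\ne0$. Choose a basis $a_1,a_2$ of $A$ with $\varphi(a_1,b_2)=0$ and $\varphi(a_2,b_2)=1$, and put $b_3:=[a_1,a_2]$. Then $\varphi(A,b_3)=(0)$ by \eqref{E:J2}, and $[b_2,b_3]=a_1$ by \eqref{E:J}. Thus $\bg\cong\fl_5$.

If $(m,n)=(3,3)$, then $\bigwedge^2A\lra B$ is bijective. By \eqref{E:J2}, the trilinear form $\varphi(a,[a',a''])$ is alternating. It is non-zero, as otherwise \eqref{E:J} would give $[B,B]=(0)$. Choose a basis $a_1,a_2,a_3$ on which it takes the value $1$, and put $b_i:=[a_{i+1},a_{i+2}]$. Then $\varphi(a_i,b_j)=\delta_{ij}$, and \eqref{E:J} yields $[b_i,b_{i+1}]=a_{i+2}$. Thus $\bg\cong\fl_7$.

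These algebras are centerless, so the isomorphisms respect the $p$-maps. The condition on $\psi$ follows from Proposition \ref{X3}. \end{proof}

\subsection{The classification}
\begin{proof}[Proof of Theorem A] Let $\rkp(\fg)=1$. By the foregoing propositions, only the case remains where $p=2$ and Corollary \ref{C2} applies. Then $\fg=\ft\oplus\fg_1$, and all $y\in\fg_1$ satisfy $y^{[2]}\in T$. Hence $W:=\bg_1$ is elementary abelian. It has dimension $\ge2$ because $\fg$ is not of type (I), and Lemma \ref{P1} shows that $\fg$ is of type (III).

For the converse, note that no algebra on the list is a torus, and apply Lemma \ref{P1}(2). In types (I) and (V) we have $\EE(2,\bg)=\emptyset$. In types (II) and (III), the variety $\EE(2,\bg)$ consists of the planes in $W$. In type (IV), it consists of the planes containing $z$. Type (VI) is covered by Proposition \ref{X3}. \end{proof}

\begin{Remark} Type (II) is realized by $W\oplus\bigwedge^2W$, and type (III) by its extension by the derivation $d$. Type (IV) is realized by the free nilpotent Lie algebra of class $3$ on two generators. In each case Jacobson's theorem provides a $p$-map for which a basis of the center, as well as $d$, is toral and the remaining basis vectors lie in the nullcone. \end{Remark}

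\begin{proof}[Proof of the Corollary] (1) The non-zero weight spaces of a torus embed into $[\bg,\bg]$. This settles type (I) and the case $\bg\cong\fs$. Nilpotent algebras have no non-zero weights. In all other cases, we have seen that a maximal torus has at most two roots.

(2) The perfect algebras among the quotients $\bg$ are $\fsl(2)$ for $p\ge3$, $\fl_5$ and $\fl_7$. If $\fg$ is perfect, then $\ft=[\fg_1,\fg_{-1}]$ for a suitable choice of $d$ in Corollary \ref{C2}. For $\bg\cong\fsl(2)$ this gives $T=(0)$.

In the other two cases $\ft=\im\psi$, and $\ker\psi$ consists of traceless matrices. For $\fl_5$ the traceless elements of $A\otimes_kB$ are nilpotent, so $\psi$ is injective and $\dim_k\fg=8$. For $\fl_7$ the Jacobi identity gives $\psi(I)=0$, whence $\dim_k\ft\le8$. The nilpotent matrices form a cone of dimension $6$ that is mapped into $T$, whence $\dim_kT\ge6$. Thus $\dim_k\fg\in\{13,14\}$. Examples were given in Section \ref{S:Ex}. \end{proof}

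\section{Finite group schemes of $p$-rank one}
A finite group scheme is \textit{elementary abelian} if it is a direct product of groups of the form $\GG_{a(r)}$ and $\ZZ/(p)$. The $p$-rank $\rkp(\cG)$ is the largest $r$ such that $\cG$ has an elementary abelian subgroup of order $p^r$. We have $\rkp(\cG_1)=\rkp(\Lie(\cG))$. We write $k\cG$ for the Hopf algebra dual to the coordinate ring $k[\cG]$. A commutative unipotent infinitesimal group is \textit{V-uniserial} if the cokernel of its Verschiebung is $\GG_{a(1)}$.

The following results hold for all $p>0$.
\begin{enumerate}
\item[(F1)] An infinitesimal group without a subgroup $\GG_{a(1)}$ is diagonalizable. A finite group scheme $\cG$ is linearly reductive if and only if $\cG^0$ is diagonalizable and $\cG(k)$ has order prime to $p$. See \cite[(IV,\S3,3.6--3.7)]{DG}.
\item[(F2)] If $\cG$ is infinitesimal of height $\le r$, the complexity of its trivial module equals the dimension of the variety of homomorphisms $\GG_{a(r)}\lra\cG$. See \cite[(5.2)]{SFB}.
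\item[(F3)] The trivial module of an infinitesimal group $\cG$ has complexity $\le1$ if and only if $\cG/\cM(\cG)\cong\cU\rtimes\GG_{m(r)}$, with $\cU$ V-uniserial or trivial. See \cite[(2.7)]{FV}.
\end{enumerate}

\begin{Lemma}\label{G1} Suppose that $\cG^0$ is not diagonalizable and that $p$ divides the order of $\cG(k)$. Then $\rkp(\cG)\ge2$. \end{Lemma}

\begin{proof} Let $\sigma\in\cG(k)$ have order $p$, and put $\fg:=\Lie(\cG)$. By (F1) we have $\bg\ne(0)$, so the $p$-subalgebra $\ff\subseteq\bg$ of fixed points of $\sigma$ is non-zero. Suppose that $\ff$ is a torus. Then $\sigma$ stabilizes each of its weight spaces in $\bg$ and has a non-zero fixed vector in each. Hence $0$ is the only weight, and $\ff$ is central, contrary to $T(\bg)=(0)$.

Thus $V(\ff)\ne\{0\}$, and by Lemma \ref{P1}(1) the element $\sigma$ fixes some $x\in V(\fg)\nz$. It then centralizes the subgroup $\GG_{a(1)}$ with Lie algebra $kx$, and $\cG$ contains $\GG_{a(1)}\times\ZZ/(p)$. \end{proof}

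The next proof uses the commutator pairing of a central extension, as in \cite[\S23]{Mu}.

\begin{Lemma}\label{G2} Let $\cM$ be a central diagonalizable subgroup of an infinitesimal group $\cH$. If $\cH/\cM$ contains $\GG_{a(2)}$, then so does $\cH$. \end{Lemma}

\begin{proof} We may assume that $\cH/\cM=\GG_{a(2)}$. The commutator defines a bimultiplicative map $\GG_{a(2)}\times\GG_{a(2)}\lra\cM\subseteq\GG_m^n$, that is, a homomorphism from $\GG_{a(2)}$ to a power of its Cartier dual. This dual has height $1$, so the homomorphism is not injective and annihilates $\GG_{a(1)}$. Hence the preimage of $\GG_{a(1)}$ is central in $\cH$. By (F1) it contains a subgroup $\cN\cong\GG_{a(1)}$.

The group $\cH/\cN$ is an extension of $\GG_{a(1)}$ by $\cM$ and therefore also contains a copy of $\GG_{a(1)}$. The preimage of the latter in $\cH$ is unipotent of order $p^2$. It meets $\cM$ trivially and so maps isomorphically onto $\GG_{a(2)}$. \end{proof}

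Let $\Lambda:=k[\ve]/(\ve^{p+1})$. We view the points of $\cH(\Lambda)$ as the group-like elements of $k\cH\otimes_k\Lambda$. These are sequences of divided powers in the sense of \cite{Sw}. If $\gamma=1+\ve x+\cdots$ is such a point, then $x\in\Lie(\cH)$. The Frobenius morphism $F:\cH\lra\cH^{(p)}$ raises coordinates to their $p$-th powers, so that
\begin{equation}\label{E:F} F(\gamma)=1+\ve^px^{(p)},\end{equation}
where $x^{(p)}\in\Lie(\cH^{(p)})$ is the Frobenius twist of $x$.

\begin{Lemma}\label{G3} Let $\cH$ be an infinitesimal group with Lie algebra $\fg$ such that $\cH/\cH_1\cong\GG_{a(1)}$. Then there are $x\in V(\fg)\nz$ and $\delta\in k\cH$ such that
\[ \gamma:=\sum_{i=0}^{p-1}\ve^i\frac{x^i}{i!}+\ve^p\delta\in\cH(\Lambda).\]
The element $\delta$ may be replaced by $\delta+w$ for any $w\in\fg$. \end{Lemma}

\begin{proof} Put $n:=\dim_k\fg$. As $\cH$ has order $p^{n+1}$, the structure theorem \cite[(14.4)]{Wa} gives
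\[ k[\cH]\cong k[X_1,\ldots,X_n]/(X_1^{p^2},X_2^p,\ldots,X_n^p).\]
Sending $X_1$ to $\ve$ and the other variables to $0$ defines a point $\gamma=1+\ve x+\cdots$ with $x\ne0$. By \eqref{E:F}, $x^{(p)}$ lies in the Lie algebra of $F(\cH)\cong\GG_{a(1)}$. Hence $x^{[p]}=0$.

Suppose that $\gamma$ has the required form modulo $\ve^j$, where $2\le j<p$. The coefficient of $\ve^j$ then differs from $x^j/j!$ by a primitive element $w\in\fg$. Since $\ve^{jp}=0$, the element $\sum_{i<p}(-\ve^jw)^i/i!$ is group-like. Multiplying $\gamma$ by it yields the required form modulo $\ve^{j+1}$. For the last claim, multiply by $1+\ve^pw$. \end{proof}

\begin{Proposition}\label{G4} Let $\cH$ be an infinitesimal group such that $\cH/\cH_1\cong\GG_{a(1)}$. If $\fg:=\Lie(\cH)$ is of one of the types {\rm(II)--(VI)}, then $\cH$ contains $\GG_{a(2)}$. \end{Proposition}

\begin{proof} The center $\cM$ of $\cH_1$ has Lie algebra $T$. It is diagonalizable and normal in the connected group $\cH$, hence central by rigidity. Put $\bar\cH:=\cH/\cM$, and let $x,\delta,\gamma$ be as in Lemma \ref{G3}. Since $\bar x\ne0$, formula \eqref{E:F} shows that $\bar\cH$ does not have height $1$. Its order is $p^{\dim\bg+1}$, so that $\Lie(\bar\cH)=\bg$.

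Let $D$ be the operator by which $\delta$ acts in the adjoint representation. Then
\[ \Ad(\gamma)=\sum_{i=0}^{p-1}\ve^i\frac{(\ad x)^i}{i!}+\ve^pD\]
is an automorphism of the restricted Lie algebra $\fg\otimes_k\Lambda$ that fixes $T$ pointwise. In particular, $D(T)=(0)$, and $D$ induces an operator $\bar D$ on $\bg$.

Suppose that $y\in\fg$ satisfies $\bar y\in V(\bg)$ and $[x,y]\in T$. Then
\[ \Ad(\gamma)x=x+\ve^pDx,\qquad \Ad(\gamma)y=y+\ve[x,y]+\ve^pDy,\]
while $[x,y]$ and $y^{[p]}$ are fixed by $\Ad(\gamma)$. Comparing coefficients of $\ve^p$ in the bracket and in the $p$-th power, we obtain
\begin{gather}
[Dx,y]+[x,Dy]=0,\label{E:i}\\
[x,y]^{[p]}=-(\ad y)^{p-1}(Dy).\label{E:ii}
\end{gather}
Note that $[x,y]^{[p]}=0$ implies $[x,y]=0$, because $T$ is a torus.

If $w\in\bg$ commutes with $\bar x$, then $\bar Dw=\bar\delta w-w\bar\delta$ in $k\bar\cH$. Moreover,
\begin{equation}\label{E:co} \Delta(\bar\delta)=\bar\delta\otimes1+1\otimes\bar\delta+\sum_{i=1}^{p-1}\frac{\bar x^i}{i!}\otimes\frac{\bar x^{p-i}}{(p-i)!}.\end{equation}
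Thus, if $\bar D\bar x=0$, then $\bar\delta^p$ is primitive. It is then an element of $\bg$ with $\ad(\bar\delta^p)=\bar D^p$. If in addition $\bar\delta^p=0$, then $\bar x$ and $\bar\delta$ satisfy the relations and coproduct formulas of the standard generators of $k\GG_{a(2)}$. They define a homomorphism $\GG_{a(2)}\lra\bar\cH$ with non-zero differential, which is therefore an embedding. In view of Lemma \ref{G2}, it suffices either to reach a contradiction or to modify $\delta$ so that
\begin{equation}\label{E:goal} \bar D\bar x=0\qquad\text{and}\qquad\bar\delta^p=0.\end{equation}

\smallskip\noindent
\textit{Types {\rm(II)} and {\rm(III)}, $p\ge3$.} We have $\bar x\in V(\bg)=W$. Choose $\bar y\in W\smallsetminus k\bar x$, and in type (III) take it to be an eigenvector of $d$. Then $(\ad y)^2=0$, and \eqref{E:ii} yields $[x,y]=0$, a contradiction.

\smallskip\noindent
\textit{Types {\rm(II)} and {\rm(III)}, $p=2$.} Again $\bar x\in W$. The space $W$ equals $\bg$ or $[\bg,\bg]$ and is therefore $\bar D$-stable. For $y\in W\smallsetminus k\bar x$, identity \eqref{E:ii} gives $\{y,\bar Dy\}\ne0$. So all eigenvectors of $\bar D|_W$ lie in $k\bar x$, and $\bar D\bar x=c\bar x$ for some $c\in k$. Put $N:=\bar D|_W+c\,\mathrm{id}_W$. By \eqref{E:i} we have $\{\bar x,Ny\}=0$ for all $y\in W$. As $\dim_kW\ge2$, it follows that
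\[ \im N=k\bar x=\ker N.\]
In type (III), adding to $\delta$ a preimage of $cd$ achieves $c=0$. In type (II), formula \eqref{E:co} gives
\[ \Delta(\bar\delta^2)=\bar\delta^2\otimes1+1\otimes\bar\delta^2+2c\,\bar x\otimes\bar x,\]
so that $\bar\delta^2\in\bg=W$. This element acts on $W$ both as zero and as the scalar $c^2$. Hence $c=0$ here too.

In both types, $\bar\delta^2\in\bg$ now centralizes $W$ and so lies in $W$. It commutes with $\bar\delta$ and thus belongs to $\ker N=\im N$, say $\bar\delta^2=Nw$. Then $\bar\delta+w$ commutes with $\bar x$, and $(\bar\delta+w)^2=\bar\delta^2+Nw=0$. This gives \eqref{E:goal}.

\smallskip\noindent
\textit{Type {\rm(IV)}.} If $\bar x$ is not central in $\bg$, let $\bar y$ span the center of $\bg$. Then $(\ad y)^2=0$, and \eqref{E:ii} contradicts $[x,y]\ne0$.

If $\bar x$ is central, then \eqref{E:i} holds for all $y\in\fg$. It shows that $\bar D\bar x$ is central, say $\bar D\bar x=c\bar x$, and then that $Dy+cy\in C_\fg(x)=kx\oplus T$. Hence $(\ad y)^2(Dy)=0$, and \eqref{E:ii} gives $[x,y]=0$ for all $y\in\fg$, a contradiction.

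\smallskip\noindent
\textit{Type {\rm(V)}.} The element $\bar x$ is a nilpotent matrix in $\fsl(2)\subseteq\bg$. The point $I+\ve\bar x\in\SL(2)(\Lambda)$ acts on $\bg\otimes_k\Lambda$ by an automorphism
\[ \sum_{i=0}^{p-1}\ve^i\frac{(\ad\bar x)^i}{i!}+\ve^pD_0.\]
Here $D_0=0$ for $p\ge3$, and $D_0(X+v)=\bar xX\bar x$ for $p=2$. In both cases $D_0\bar x=0$ and $D_0^p=0$. This automorphism agrees modulo $\ve^p$ with the one induced by $\gamma$, so $\bar D-D_0$ is a derivation of $\bg$. All derivations of $\bg$ are inner (see Lemma \ref{X1} for $p=2$), and we may therefore modify $\delta$ so that $\bar D=D_0$. Then $\bar\delta^p$ lies in the center of $\bg$, which is zero, and \eqref{E:goal} holds.

\smallskip\noindent
\textit{Type {\rm(VI)}.} By Lemma \ref{X2}(2), there is $h\in\bg$ with $[h,\bar x]=\bar x$. A high $p$-power of $h$ is semisimple and has the same property. So $\bar x$ is a root vector for some maximal torus. Using Proposition \ref{L3}, we write $\fg=\ft\oplus A\oplus B$ relative to this torus. By symmetry we may assume that $x\in x_1+T$ with $x_1\in A$.

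Let $a$ be the $A$-component of $Dx$. By \eqref{E:orth}, there is $y\in B\nz$ with $x_1\cdot y=0=a\cdot y$. Then $[x,y]=\psi(x_1y^\tp)$ is a non-zero element of $T$, by Proposition \ref{X3}. Let $b$ be the $B$-component of $Dy$. The $\ft$-component of \eqref{E:i} reads
\[ \psi(Y)=0,\qquad\text{where}\quad Y:=ay^\tp+x_1b^\tp.\]
In particular, $x_1\cdot b=\tr(Y)=0$. Thus $Yx_1=0$ and $Ya\in kx_1$, while $\im Y\subseteq ka+kx_1$. So $Y$ is nilpotent, and Proposition \ref{X3} forces $Y=0$. Since $x_1\ne0$, this implies $b\in ky$. The $\ft$-component of \eqref{E:ii} now gives $[x,y]^{[3]}=-(\ad y)^2(b)=0$, a contradiction. \end{proof}

\begin{proof}[Proof of Theorem B] If $\cG^0$ is diagonalizable, then all elementary abelian subgroups of $\cG$ are reduced, and $\rkp(\cG)$ is the $p$-rank of the finite group $\cG(k)$. A finite $p$-group has rank $1$ exactly when it is non-trivial cyclic or generalized quaternion. So in this case, $\rkp(\cG)=1$ is equivalent to (a).

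Now let $\rkp(\cG)=1$, with $\cG^0$ not diagonalizable. By (F1), $\fg:=\Lie(\cG)$ has $p$-rank $1$. By Lemma \ref{G1}, the order of $\cG(k)$ is prime to $p$.

Suppose that $\fg$ is of type (I), so that $V(\fg)$ is a line. The quotients of $\GG_{a(r)}$ are the groups $\GG_{a(s)}$ with $s\le r$, and $\cG$ does not contain $\GG_{a(2)}$. Hence every homomorphism $\GG_{a(r)}\lra\cG^0$ factors through $F^{r-1}:\GG_{a(r)}\lra\GG_{a(1)}$. The variety of these homomorphisms is therefore an image of $V(\fg)$, and (F2) and (F3) yield (b).

Otherwise $\fg$ is of one of the types (II)--(VI), by Theorem A. If $\cG^0/\cG_1$ contained $\GG_{a(1)}$, then Proposition \ref{G4}, applied to the preimage of this subgroup, would give $\GG_{a(2)}\subseteq\cG$. So $\cG/\cG_1$ is linearly reductive by (F1), and (c) holds.

Conversely, in cases (b) and (c) we have $\rkp(\cG)\ge1$ by (F1). Let $\cE\subseteq\cG$ be elementary abelian of order $p^r$. In case (b), $\cE$ lies in $\cG^0$. The trivial $\cE$-module has complexity $r$, and complexity does not increase under restriction, so (F3) gives $r\le1$. In case (c), the image of $\cE$ in $\cG/\cG_1$ is unipotent and linearly reductive, hence trivial. Thus $\cE\subseteq\cG_1$, and $r\le1$ by Theorem A. \end{proof}

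We conclude by making case (c) explicit for $p=2$ and $\cG_{\rm lr}=e_k$. This is the characteristic not covered by \cite[Theorem B]{CF}.

\begin{Lemma}\label{G5} Let $p=2$, and let $\cA$ be the automorphism scheme of $\fs'$. Then $\Lie(\cA)=\fs$, and the Frobenius morphism induces an isomorphism $\cA/\cA_1\cong\SL(2)$. \end{Lemma}

\begin{proof} The first claim is Lemma \ref{X1}(2). Let $f$ be the symmetric form on $\fs'=kI\oplus k^2$ that extends $\langle\,,\rangle$ and satisfies $f(I,I)=1$ and $f(I,k^2)=(0)$. A check on basis vectors gives
\[ [x,[y,z]]=f(x,z)y+f(x,y)z,\]
so $\cA$ preserves $f$. We have $f(x,x)=f(I,x)^2$, and all these data are defined over $\FF_2$. Hence $F(\cA)\subseteq\cA$ preserves the linear form $f(I,-)$ as well. It therefore fixes $I$ and acts on $k^2$ through $\SL(2)$. Finally, $F$ maps the subgroup $\SL(2)\subseteq\cA$ onto itself. \end{proof}

For $n\ge1$, let $\cS_n\subseteq\cA$ be the preimage of the diagonal subgroup $\mu_n\subseteq\SL(2)$. It has order $32n$.

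\begin{Corollary}\label{G6} Let $p=2$. The groups in case {\rm(c)} of Theorem B that satisfy $\cG_{\rm lr}=e_k$ are, up to isomorphism, exactly the groups $\cS_n$ with $n\ge1$. \end{Corollary}

\begin{proof} Let $\cG$ be such a group. The center of $\cG_1$ is diagonalizable and normal in $\cG$, hence trivial. Thus $T(\Lie(\cG))=(0)$, and Theorem A gives $\Lie(\cG)\cong\fs$. The adjoint action on $\fs'$ defines a homomorphism $\cG\lra\cA$ with bijective differential. Its kernel is reduced of odd order, hence trivial. By Lemma \ref{G5}, $\cG$ is the preimage of a finite linearly reductive subgroup $\cL\subseteq\SL(2)$.

The group $\cL(k)$ has odd order. It therefore stabilizes each of the at most two weight spaces of $\cL^0$ in $k^2$, and its simple modules have odd dimension. So $k^2$ is a sum of two one-dimensional $\cL$-modules, and $\cL$ is conjugate to some $\mu_n$. As $F$ is surjective on $\SL(2)(k)$, we obtain $\cG\cong\cS_n$.

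Conversely, $\cS_n$ satisfies (c). A linearly reductive normal subgroup of $\cS_n$ is reduced, because $T(\fs)=(0)$. It then centralizes $\cA_1$ and acts trivially on $\fs'$, so it is trivial. \end{proof}

\end{document}
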